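\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\OO}{\mathfrak{o}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Nm}{\mathrm{N}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\zxz}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}
\newcommand{\ip}[1]{\langle #1\rangle}

\title{Twisted newforms, Waldspurger's local integral and mass equidistribution on a nonsplit torus}
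\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Hu's theorem on test vectors for Waldspurger's period integral, with the exact values of the local integral. It uses the uniqueness of newforms and one commutator, in place of Gauss sums and compact induction. The same lemma on twisted newforms shows that the mass of a newform has a large unipotent symmetry. From this we deduce Hu's application to mass equidistribution on a nonsplit torus, without period formulas or bounds for $L$-functions, provided the level of the central character falls increasingly far below that of the form.
\end{abstract}
\maketitle

\section{Introduction}

Waldspurger's formula \cite{Wa} expresses the square of the period of a cusp form against a character $\Omega$ of a quadratic extension as a central $L$-value times a product of local integrals
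\begin{equation}\label{eq:I}
I(u)=\int_{F^*\backslash E^*}\ip{\pi(t)u,u}\,\Omega(t)\,dt .
\end{equation}
The theorem of Tunnell and Saito \cite{Tu,Sa} decides whether $I$ is identically zero. For applications one needs an explicit unit vector with $I(u)\neq0$, called a test vector, and the size of $I(u)$.

Gross and Prasad \cite{GP} found test vectors for disjoint ramification, and File, Martin and Pitale \cite{FMP} for split $E$ or highly ramified $\Omega$. Hu \cite{Hu} treated highly ramified $\pi$ with twisted newforms. He expands the matrix coefficient in Gauss sums and compares epsilon factors through compact induction. Hu and Nelson \cite{HN} later covered a wider range with the minimal vectors of compact induction theory, and Hu, Shu and Yin \cite{HSY} returned to newforms by expanding them in minimal vectors. Here we obtain the results of \cite{Hu} directly from newform theory.

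\subsection{The local integrals}
Let $F$ be a $p$-adic field with ring of integers $\OO$, maximal ideal $\p=\varpi\OO$, valuation $v$ and residue field of order $q$. Let $E=F(\sqrt D)$ be a quadratic field extension of ramification index $e$, with $v(D)=e-1$. We use the matrices
\[
\sqrt D=\zxz01D0,\quad a(y)=\zxz y001,\quad n(x)=\zxz1x01,\quad n^-(x)=\zxz10x1 .
\]
Give $T=F^*\backslash E^*$ volume $1$. For $j\geq 2-e$, the elements $t_b=1+b\sqrt D$ with $b\in\p^j$ form a subgroup $T_j$ of $T$. Its volume is $1/((q+1)q^{j-1})$ if $e=1$ and $1/(2q^j)$ if $e=2$.

Let $\pi$ be an irreducible unitary generic representation of $\GL_2(F)$, of level $c=c(\pi)$, with central character $\omega$ and unit newform $\varphi^0$. Let $\Omega$ be a character of $E^*$ with $\Omega|_{F^*}=\omega^{-1}$. For $k=\lfloor c/2\rfloor$ and a character $\eta$ of $\OO^*$, let $\varphi_\eta$ be the function in the Kirillov model which is supported on $\varpi^{-k}\OO^*$ and satisfies $\varphi_\eta(\varpi^{-k}x)=\eta(x)$. This is the twisted newform $\mathbf 1_{\eta,-k}$ of \cite{Hu}.

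\begin{theo}\label{thm:local}
\begin{enumerate}
\item[(i)] If $c\geq2$, $2c(\Omega)<ec$ and $2d+v(D)\neq c$, then $I(\pi(a(\varpi^d))\varphi^0)=0$.
\item[(ii)] Let $q$ be odd and $\pi$ minimal supercuspidal, with $c=2k+v(D)$, $ek\geq2$ and $c(\Omega)<ek$. Write the quadratic field attached to $\pi$ as $F(\sqrt{\Delta D})$ with $\Delta\in\OO^*$. If $e=2$, assume that $-\Delta$ is a square. Then
\[
\frac1{(q-1)q^{k-1}}\leq\max_{c(\eta)\leq k}I(\varphi_\eta)\leq4\kappa,\qquad
\kappa^{-1}=\begin{cases}(q^2-1)q^{k-2},&e=1,\\ 2(q-1)q^{k-1},&e=2.\end{cases}
\]
If $\omega=1$ and $-\Delta$ is a square, then $I(\varphi_\eta)=4\kappa$ for some $\eta$ of level at most $1$.

Whatever $\omega$ is, there is a test vector on which $E^*$ acts by $\Omega^{-1}$ and which is fixed by $1+\left(\begin{smallmatrix}\p^k&\p^k\\D\p^k&\p^k\end{smallmatrix}\right)$.
\item[(iii)] Let $\pi=\pi(1,\mu)$ with $\mu$ ramified. If $j\geq2-e$ and $\Omega(t_b)=1$ for all $b\in\p^j$, then $I(\pi(a(\varpi^{d}))\varphi^0)=\Vol(T_j)$ for $d=c-j-v(D)$.
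\end{enumerate}
\end{theo}

Proposition \ref{prop:explicit} adds the finer evaluation that Hu obtains for $2c(\Omega)\leq k$. When $e=1$ the unit $\Delta$ is a square, so the condition on $-\Delta$ is a condition on $-1$. The parity condition in (ii), and the condition on $\Delta$ for $e=2$, are those of \cite{Hu}, where they come from the epsilon value test. We do not use that test. Minimality can always be arranged by twisting $\pi$ and $\Omega$ together, which leaves \eqref{eq:I} unchanged.

The idea for (ii) is that $I(u)=\ip{Pu,u}$ for a projection $P$, and the $\varphi_\eta$ are an orthonormal basis of a $P$-stable space. So the sum of the $I(\varphi_\eta)$ is a nonnegative integer, and a commutator shows that it is not zero.

\subsection{Application to mass equidistribution}
Now let $F$ be a number field, $\p$ a fixed prime, and $E\subset M_2(F)$ a fixed quadratic field. Give
\[
[G]=\A^*\GL_2(F)\backslash\GL_2(\A),\qquad [T]=\A^*E^*\backslash\A_E^*
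\]
volume $1$. Let $f$ run through cuspidal newforms of conductor $\p^c$ and $L^2$ norm $1$, with bounded archimedean components. All we use of the last condition is that each fixed archimedean derivative of $f$ stays bounded in $L^2$. Let $\pi$ be the representation generated by $f$, and $\omega$ its central character at $\p$. Put
\[
m_f=\sum_\chi\ip{|f|^2,\chi\circ\det}\,\chi\circ\det ,
\]
where $\chi$ runs over the characters of the narrow class group with $\chi^2=1$. Then $m_f=1$ unless $\pi\simeq\pi\otimes\chi$ for some such $\chi\neq1$. In particular $m_f=1$ when $F=\mathbb Q$.

\begin{theo}\label{thm:global}
If $c-c(\omega)\to\infty$, then for every continuous function $\varphi$ on $[T]$,
\[
\int_{[T]}|f|^2\varphi\,dt-\int_{[T]}m_f\,\varphi\,dt\longrightarrow0 .
\]
\end{theo}

This differs from \cite[Theorem 6.1]{Hu} in two respects. First, the terms $\chi\neq1$ are omitted there. They are needed in general: if $\pi\simeq\pi\otimes\chi$ with $\chi\neq1$ unramified at all places, then $f\cdot\chi\circ\det=\pm f$, so $f$ vanishes on half of $[G]$. Second, that statement does not mention the central character. Its proof quotes power savings from \cite{NPS,Hu2,HMN}, which are established for trivial central character. Theorem \ref{thm:global} includes that case, and every central character of bounded level. We do not prove the case where $c-c(\omega)$ stays bounded. On compact quotients, equidistribution in that range was obtained by Nelson \cite{Ne} from measure rigidity.

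The proof in \cite{Hu} expands $|f|^2$ spectrally and bounds the terms by Waldspurger's formula, the triple product formula, convexity and local estimates. Ours rests on the observation that $|f|^2$ has the same average over the small group $n^-(\p^{c-r})$ as over the large group $n(\p^{-r})$. Equidistribution on $[G]$ then follows from ergodicity, once escape of mass is excluded by the method of Soundararajan \cite{So}. Finally, averaging $|f|^2$ over a fixed piece of the torus is the same as averaging it over a fixed open subgroup. This reduces the theorem to locally uniform convergence of the averaged densities. We get that from Arzel\`a--Ascoli, as Guo and Peng \cite{GuP} do for holomorphic newforms over $\mathbb Q$.

\subsection{Organization of the paper}
Section 2 recalls newform theory and proves the lemma shared by both theorems. Sections 3, 4 and 5 prove the three parts of Theorem \ref{thm:local}. Section 6 proves Theorem \ref{thm:global} and depends only on Section 2.

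\section{Notations and preliminary results}

\subsection{Newforms and the local integral}
We work locally until Section 6. Let $K_0(\p^n)\subset\GL_2(\OO)$ be defined by $g_{21}\in\p^n$, and $K_1(\p^n)$ by the further condition $g_{22}\in1+\p^n$. Fix an additive character $\psi$, trivial on $\OO$ but not on $\p^{-1}$. In the Kirillov model, $n(b)a(y)$ sends $u(x)$ to $\psi(bx)u(yx)$, and the inner product is that of $L^2(F^*)$ with $\Vol(\OO^*)=1$. Characters of $\OO^*$ are extended to $F^*$ by $\eta(\varpi)=1$.

We use the following facts \cite{Ca,Sc}. The space of $K_1(\p^n)$-fixed vectors is zero for $n<c$ and is $\C\varphi^0$ for $n=c$. For $c\geq1$ the group $K_0(\p^c)$ acts on $\varphi^0$ by $\omega(g_{22})$. In the Kirillov model, $\varphi^0$ is supported in $\OO$ and is a nonzero constant on $\OO^*$. The contragredient of $\pi$ is $\pi\otimes\omega^{-1}$ and has level $c$.

The operator
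\[
P=\int_T\Omega(t)\pi(t)\,dt
\]
is the orthogonal projection onto the $\Omega^{-1}$-eigenspace of $E^*$. Thus
\[
I(u)=\|Pu\|^2,\qquad P\pi(t)=\Omega(t)^{-1}P .
\]
Since $\dim\Hom_{E^*}(\pi\otimes\Omega,\C)\leq1$ \cite{Wa}, the rank of $P$ is at most one, and a nonzero functional in this space is nonzero at $u$ exactly when $I(u)\neq0$.

\subsection{The space of twisted newforms}
For $r\geq1$ and $n\geq\max\{c,2r,r+c(\omega)\}$, put
\begin{gather*}
L=\{g\in K_0(\p^n):g_{11}\equiv g_{22}\bmod\p^r\},\\
V_{n,r}(\pi)=\{u:\pi(g)u=\omega(g_{22})u\text{ for all }g\in L\}.
\end{gather*}
Let $B_+$ and $B_-$ be the products of the diagonal subgroup of $\GL_2(\OO)$ with $n(\p^{-r})$ and $n^-(\p^{n-r})$ respectively.

\begin{lem}\label{lem:V}
Let $1\leq r\leq\min\{c/2,\,c-c(\omega)\}$, and suppose that $\pi$ is minimal or that the second inequality is strict. Take $n=c$. Then $V_{c,r}(\pi)$ contains $\varphi^0$, has the orthonormal basis $\{\eta\mathbf 1_{\OO^*}:c(\eta)\leq r\}$, and is irreducible under each of $B_+$ and $B_-$.
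\end{lem}

\begin{proof}
First consider $V=V_{n,r}(\pi)$ for any allowed $n$ and $r$. Conjugation by $n(x)$ and by $n^-(y)$ takes $\left(\begin{smallmatrix}\alpha&\beta\\\gamma&\delta\end{smallmatrix}\right)\in L$ to
\[
\zxz{\alpha+x\gamma}{\beta+x(\delta-\alpha)-x^2\gamma}{\gamma}{\delta-x\gamma}
\quad\text{and}\quad
\zxz{\alpha-y\beta}{\beta}{\gamma+y(\alpha-\delta)-y^2\beta}{\delta+y\beta}.
\]
For $x\in\p^{-r}$ and $y\in\p^{n-r}$ these lie in $L$, and $\omega(g_{22})$ is unchanged. Hence $B_\pm$ preserves $V$.

Clearly $\varphi^0\in V$. Linear combinations of the $n(x)$, $x\in\p^{-r}$, multiply $\varphi^0$ by arbitrary functions on $\OO/\p^r$. So $V$ contains $\eta\mathbf 1_{\OO^*}$ whenever $c(\eta)\leq r$. Also $V$ is the sum of its $\eta$-eigenspaces under $a(\OO^*)$, for $c(\eta)\leq r$, and a vector in the $\eta$-eigenspace is a $K_1(\p^n)$-fixed vector of $\pi\otimes\eta^{-1}$. This gives the familiar bound (compare \cite{AL})
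\begin{equation}\label{eq:twist}
c(\pi\otimes\eta^{-1})\leq\max\{c(\pi),2r,r+c(\omega)\}\qquad(c(\eta)\leq r).
\end{equation}

Under the hypotheses of the lemma, $c(\pi\otimes\eta^{-1})\geq c$ for these $\eta$. For minimal $\pi$ this is the definition. Otherwise $2r<c$ and $r+c(\omega\eta^{-2})<c$, and we apply \eqref{eq:twist} to $\pi\otimes\eta^{-1}$, twisting it back to $\pi$. So for $n=c$ each eigenspace is a line, and $V$ is the space of functions on $(\OO/\p^r)^*$.

The group $n(\p^{-r})$ acts on the delta functions by distinct characters, and $a(\OO^*)$ permutes them transitively. Thus $B_+$ acts irreducibly. Finally, $\left(\begin{smallmatrix}0&1\\\varpi^c&0\end{smallmatrix}\right)$ normalizes $L$, exchanges $g_{11}$ with $g_{22}$, and exchanges $B_-$ with $B_+$. It therefore carries $V$ to $V_{c,r}(\pi\otimes\omega^{-1})$. The contragredient satisfies the same hypotheses as $\pi$, so $B_-$ acts irreducibly on $V$ too.
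\end{proof}

\section{Vanishing of the local integral}

\begin{proof}[Proof of Theorem \ref{thm:local}(i)]
The hypothesis gives $c(\Omega)\leq e(c-1)/2$, and hence $c(\omega)\leq c-1$. By the Iwahori factorization, the average of $\varphi^0$ over $n^-(\p^{c-1})$ is its average over $K_1(\p^{c-1})$. Likewise its average over $n(\p^{-1})$ is its average over $a(\varpi^{-1})K_1(\p^{c-1})a(\varpi)$. Both are zero, because $\pi$ has level $c$.

With $x=b\varpi^{-d}$ and $y=bD\varpi^d$ we have
\begin{equation}\label{eq:factor}
a(\varpi^{-d})\,t_b\,a(\varpi^d)=n^-(y)\zxz1x0{1-b^2D}=n(x)\zxz{1-b^2D}0y1 .
\end{equation}
Let $b$ run over $\p^j$, where $j=c-1-d-v(D)$ if $2d+v(D)<c$, and $j=d-1$ if $2d+v(D)>c$. In both cases $2j+v(D)\geq c-1$, so $\Omega(t_b)=1$ and $b^2D\in\p^{c-1}$. In the first case $x\in\OO$ and $y$ runs over $\p^{c-1}$. In the second $y\in\p^c$ and $x$ runs over $\p^{-1}$. In each case the right-hand factor of the corresponding product in \eqref{eq:factor} fixes $\varphi^0$. So the average of $\pi(t_b)\pi(a(\varpi^d))\varphi^0$ over $b$ is zero. Now apply $P$, using $P\pi(t_b)=P$.
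\end{proof}

\section{Test vectors and local integrals for supercuspidal representations}

We keep the hypotheses of Theorem \ref{thm:local}(ii). Put
\[
\fA=\zxz{\OO}{\OO}{D\OO}{\OO},\qquad\fP=\varpi_E\fA,\qquad U^i=1+\fP^i,\qquad N=ek,
\]
where $\varpi_E$ is a uniformizer of $E$. Let $W$ be the space of $U^N$-fixed vectors. It is stable under $E^*$, which normalizes $\fA$, and hence under $P$. As $c(\omega)\leq k$, we have $W=\pi(a(\varpi^k))V_{c,k}(\pi)$. By Lemma \ref{lem:V}, the $\varphi_\eta$ with $c(\eta)\leq k$ form an orthonormal basis of $W$, and the upper triangular subgroup $B(\OO)$ of $\GL_2(\OO)$ acts irreducibly on $W$.

\subsection{Matrix coefficients on the torus}
Take $m=1$. For use in Proposition \ref{prop:explicit} only, when $e=1$ we also allow any $1\leq m\leq k/2$ with $c(\Omega)\leq k-m$.

The group $U^{N-m}/U^N$ is abelian, and its scalars act trivially on $W$. So its characters on $W$, which we call \emph{weights}, have the form
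\[
1+Y\mapsto\psi(\varpi^{-k}\tr XY),\qquad X=\zxz h{y/D}x{-h},\qquad h,x,y\in\OO/\p^m .
\]
Here $X$ is taken modulo $\fP^{m+1-e}$, and we set $h=0$ if $e=2$. A matrix normalizing $\fA$ permutes the weight spaces by conjugating $X$. By irreducibility the weights form one $B(\OO)$-orbit, so
\begin{equation}\label{eq:Delta}
\Delta=-D\det X=Dh^2+xy\in\OO/\p^m
\end{equation}
is the same for all of them. We take this as the definition of $\Delta$; see Remark \ref{rem:dict}.

For $x\in(\OO/\p^m)^*$, let $\varphi_{\eta,x}$ be the restriction of $\varphi_\eta$ to $\varpi^{-k}(x+\p^m)$. For $z\in\p^{k-m}$, the matrix $n(z)$ acts on it by $\psi(\varpi^{-k}xz)$. If $e=1$, then $a(1+z)$ acts on it by $\eta(1+z)=\psi(\varpi^{-k}h_\eta z)$, which defines $h_\eta\in\OO/\p^m$. If $e=2$, put $h_\eta=0$. Since $h$ and the unit $x$ determine $y$ by \eqref{eq:Delta}, the vector $\varphi_{\eta,x}$ has a single weight, with entries $h_\eta,x,y$.

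These vectors span $W$, so $x$ is a unit in every weight. If $e=1$, the weights are permuted by $\GL_2(\OO)$, so $X$ has no eigenvector modulo $\p$. Thus $X^2=\Delta/D$ is a nonsquare modulo $\p$. If $e=2$, conjugation by $\sqrt D$ exchanges $x$ and $y$, so $y$ is a unit. In both cases $\Delta$ is a unit and $X\fA=\fP^{1-e}$.

\begin{rem}\label{rem:dict}
If $\pi$ is built from a character $\theta$ of a quadratic field $E'$ as in \cite{BH}, then by construction one weight is $\varpi^k$ times the element of $E'$ that describes $\theta$ near $1$. So $E'=F(\sqrt{\Delta D})$. In the notation of \cite[Section 4]{Hu}, we have $\Delta=\xi$ up to squares when $D=\varpi$, and $\Delta=\alpha^2D^2$ when $e=1$ and $\alpha_\theta=\alpha\sqrt D$. Also $h_\eta=\alpha_\eta$ when $e=1$ and $c(\eta)=k$. This dictionary serves only to compare statements.
\end{rem}

\begin{lem}\label{lem:piece}
We have $\|P\varphi_{\eta,x}\|^2=\kappa$ if
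\begin{equation}\label{eq:conic}
x^2\equiv Dh_\eta^2-\Delta\pmod{\p^m},
\end{equation}
and $P\varphi_{\eta,x}=0$ otherwise.
\end{lem}

\begin{proof}
Write $u=\varphi_{\eta,x}$. Condition \eqref{eq:conic} says that $x+y=0$. For $b\in\p^{k-m}$ we have $\Omega(t_b)=1$, and $t_b$ acts on $u$ by $\psi(\varpi^{-k}b(x+y))$. So $Pu=0$ unless $y=-x$. Suppose that $y=-x$. It suffices to show that $\ip{\pi(t)u,u}=0$ for $t\notin T_{k-m}$, since then
\[
\|Pu\|^2=\Vol(T_{k-m})\|u\|^2=\frac{\Vol(T_{k-m})}{(q-1)q^{m-1}}=\kappa .
\]

The matrix $X$ anticommutes with $\sqrt D$, so $tXt^{-1}=(t/\bar t)X$. Hence $t$ fixes the weight exactly when $t/\bar t\equiv1\bmod\varpi_E^m$. This means $t\in T_m$ if $e=1$, and $t\in T_0$ if $e=2$. Any other $t$ moves $u$ to an orthogonal weight space.

There remain the elements $t=t_b\in U^1$ with $v(b)<k-m$. Let $g=a(1+z)$ with $z\in\p^{k-1-v(b)}\subset\p^m$. Then $u$ is an eigenvector of $g$, and
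\[
t^{-1}gtg^{-1}\equiv1+bz\zxz01{-D}0\pmod{\fP^N}.
\]
This commutator acts on $u$ by $\psi(2\varpi^{-k}bxz)$, which differs from $1$ for a suitable $z$. So $\pi(t)u$ and $u$ are eigenvectors of $g$ with different eigenvalues, and are orthogonal.
\end{proof}

Condition \eqref{eq:conic} is the counterpart of the coadjoint orbit condition in \cite{HN}. The reduction below to two terms and a phase has a counterpart for minimal vectors in \cite{HSY}.

\subsection{Existence and size of test vectors}
Put $\sigma=a(-1)$ and $s=\sigma\sqrt D$. If $\omega=1$, then $s$ is an Atkin--Lehner involution for the translated newform $\varphi_1$. So $\pi(s)\varphi_1=\epsilon\varphi_1$, where $\epsilon=\pm1$ is the root number of $\pi$, called $C_1$ in \cite{Hu}.

\begin{proof}[Proof of Theorem \ref{thm:local}(ii)]
Take $m=1$. Equation \eqref{eq:conic} has a unit solution $x$ for some $\eta$. If $e=2$, this is our hypothesis. If $e=1$, the norm form $x^2-Dh^2$ represents $-\Delta$ modulo $\p$; here $x\not\equiv0$ because $\Delta/D$ is a nonsquare, and every $h$ is some $h_\eta$. By Lemma \ref{lem:piece}, $PW\neq0$. A nonzero vector of $PW$ is the required eigenvector fixed by $U^N$. Moreover
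\[
\sum_{c(\eta)\leq k}I(\varphi_\eta)=\tr(P|_W)\geq1 .
\]
The sum has $(q-1)q^{k-1}$ terms, which proves the lower bound.

For a given $\eta$, either \eqref{eq:conic} has no unit solution and $P\varphi_\eta=0$, or it has two solutions $\pm x$ and
\begin{equation}\label{eq:two}
P\varphi_\eta=P\varphi_{\eta,x}+P\varphi_{\eta,-x},\qquad\varphi_{\eta,-x}=\eta(-1)\pi(\sigma)\varphi_{\eta,x}.
\end{equation}
Thus $I(\varphi_\eta)\leq4\kappa$.

Finally let $\omega=1$, $x^2=-\Delta$ and $c(\eta)\leq1$. Then $\varphi_{\eta,x}=\eta(x)\varphi_{1,x}$ has weight $X=(x/D)s$, which $s$ fixes. Taking the component of this weight in $\pi(s)\varphi_1=\epsilon\varphi_1$ gives $\pi(s)\varphi_{\eta,x}=\epsilon\varphi_{\eta,x}$. Since $\sigma=-\sqrt D^{\,-1}s$, formula \eqref{eq:two} gives
\[
I(\varphi_\eta)=\kappa\,\bigl|1+\epsilon\,\eta(-1)\,\Omega(\sqrt D)\bigr|^2 .
\]
Here $\Omega(\sqrt D)=\pm1$, so the right choice of $\eta(-1)$ gives $4\kappa$.
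\end{proof}

\subsection{A further evaluation for the inert extension}

\begin{prop}\label{prop:explicit}
Let $e=1$, $\omega=1$, $2c(\Omega)\leq k$, $m=\lfloor k/2\rfloor$ and $c(\eta)\leq k$. If \eqref{eq:conic} has no solution, then $I(\varphi_\eta)=0$. This happens in particular when $-1$ is a nonsquare and $c(\eta)<k$. If $x$ is a solution and $z=Dh_\eta/x$, then
\[
I(\varphi_\eta)=\kappa\left\{2+\epsilon\,\eta(-1)\bigl[\Omega(z+\sqrt D)+\Omega(-z+\sqrt D)\bigr]\right\}.
\]
\end{prop}

\begin{proof}
The vanishing follows from Lemma \ref{lem:piece}, as $\Delta$ is a square and $h_\eta\in\p$ for $c(\eta)<k$.

Let $P_1$ be the projection $P$ for $\Omega=1$. It has rank one, its image lies in $W$, and it commutes with $\pi(\sigma)$. So $\pi(\sigma)P_1=\epsilon'P_1$, where
\[
\epsilon'=\int_T\tr(\pi(\sigma t)|_W)\,dt=\pm1 .
\]
We check that $\epsilon'=\epsilon$, a case of a theorem of Prasad \cite{Pr}. For a unit $t$, the matrix $\sigma t$ has trace $0$ and square $t\bar t$. Up to scalars it is therefore $\GL_2(\OO)$-conjugate to $\sigma$ on half of $T$, and to $\sqrt D$ on the other half. The trace of $\sigma$ on $W$ is $\sum_\eta\eta(-1)=0$. The involution $\pi(\sqrt D)$ takes $\C\varphi_\eta$ to $\C\varphi_{\eta^{-1}}$. Only the trivial and the quadratic $\eta$ contribute to its trace, which is $\epsilon\pm1$. Hence $2\epsilon'=\epsilon\pm1$, and so $\epsilon'=\epsilon$.

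Put $u=\varphi_{\eta,x}$ and $\tau=-z+\sqrt D$. The weight of $u$ is $(x/D)\sigma\tau$. So $\sigma t$ fixes it only for $t\in\tau T_m$, and $\Omega$ is constant on this coset. It follows that
\[
\ip{Pu,\pi(\sigma)u}=\int_T\Omega(t)\ip{\pi(\sigma t)u,u}\,dt=\Omega(\tau)\ip{\pi(\sigma)P_1u,u}=\epsilon\kappa\,\Omega(\tau).
\]
Now take the squared norm in \eqref{eq:two}, and note that $\overline{\Omega(\tau)}=\Omega(z+\sqrt D)$.
\end{proof}

\section{Test vectors for principal series representations}

\begin{proof}[Proof of Theorem \ref{thm:local}(iii)]
The group $T$ acts simply transitively on $\mathbb P^1(F)$. So $u\mapsto\Omega\cdot u|_{E^*}$ embeds the induced model in $L^2(T)$, isometrically up to a constant, and $P$ becomes the projection onto the constants. In this model $\varphi^0$ is supported on the matrices with $g_{21}/g_{22}\in\p^c$ \cite{Sc}. Hence $u=\pi(a(\varpi^d))\varphi^0$ vanishes on $T$ outside $T_j$. For $b\in\p^j$, the last matrix in \eqref{eq:factor} lies in $K_1(\p^c)$, so $\Omega(t_b)u(t_b)=u(1)$. Thus $u$ corresponds to a multiple of the characteristic function of $T_j$, and $I(u)=\Vol(T_j)$.
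\end{proof}

\begin{rem}
The values in \cite[Section 5]{Hu} are the cases $j=\lceil c/2\rceil$ for $e=1$ and $j=\lfloor c/2\rfloor$ for $e=2$. Our hypothesis on $\Omega$ is implied by the one stated there, and is what the proof there uses. The vector $Pu$ is again an $\Omega^{-1}$-eigenvector, fixed by each $U^i$ that fixes $u$. The invariance at depth about $c/2$ asserted in the corollaries of that section is impossible for $c\geq2$, since the centre acts by a character of level $c$.
\end{rem}

\section{Application to mass equidistribution on a nonsplit torus}

We return to the global notation, and write $R$ for right translation.

\subsection{No escape of mass}
Let $\Sigma$ consist of $\p$, the infinite places, and the places where a fixed nontrivial character of $F\backslash\A$ ramifies. Let $\pi$ be a unitary cuspidal representation unramified outside $\Sigma$, with normalized Hecke eigenvalues $\lambda(\fn)$ for ideals $\fn$ prime to $\Sigma$. Put
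\[
\nu(\fn)=|\lambda(\fn)|^2,\qquad S(x)=\sum_{\Nm\fn\leq x}\nu(\fn).
\]
The function $\nu$ is multiplicative. For primes $\fl$ we have
\begin{equation}\label{eq:hecke}
|\lambda(\fl)^2-\lambda(\fl^2)|=1,\qquad\nu(\fl^j)\leq(j+1)^2\,\Nm\fl^{\,j/4}.
\end{equation}
The second bound holds because the Satake parameters are at most $\Nm\fl^{7/64}$ in absolute value \cite{BB}.

The next lemma is a weak form of an inequality of Soundararajan \cite{So}, extended to number fields by Zaman \cite{Za}. We follow his idea of taking an extremal $Y$. For this weak form a second moment is enough.

\begin{lem}\label{lem:sound}
For $x>0$ and $Y\geq1$ we have $S(x/Y)\ll Y^{-1/3}S(x)$, with a constant depending only on $F$ and $\Sigma$.
\end{lem}

\begin{proof}
We may assume $x\geq1$. Put $\rho(Y)=S(x/Y)/S(x)$, and choose $Y\geq1$ to maximize $Y^{1/3}\rho(Y)$. Then
\begin{equation}\label{eq:max}
\rho(YY')\leq Y'^{-1/3}\rho\quad\text{for }Y'\geq1,\qquad\text{where }\rho=\rho(Y).
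\end{equation}
We must bound $Y^{1/3}\rho$, and may assume that $Y$ is large. By the prime ideal theorem we can form $M\geq Y^{1/3}$ disjoint pairs $\{\fl,\fl'\}$ of primes with norms in $(\sqrt Y/2,\sqrt Y]$. By \eqref{eq:hecke}, each pair supplies an ideal $\fd\in\{\fl^2,\fl'^2,\fl\fl'\}$ with $\nu(\fd)\geq1/4$. These $M$ ideals are pairwise coprime, and $Y/4<\Nm\fd\leq Y$.

Give each $\fn$ of norm at most $x$ the probability $\nu(\fn)/S(x)$. Let $A_\fd$ be the event that $\fn=\fd\fm$ with $\fm$ prime to $\fd$ and $\Nm\fm\leq x/Y$. By \eqref{eq:hecke} and \eqref{eq:max},
\begin{gather*}
\rho\geq\frac{\Pr(A_\fd)}{\nu(\fd)}\geq\rho-\sum_{\fl\mid\fd}\sum_{j\geq1}\nu(\fl^j)\,\rho(Y\Nm\fl^j)\geq\frac\rho2,\\
\frac{\Pr(A_\fd\cap A_{\fd'})}{\nu(\fd)\nu(\fd')}\leq\rho(Y^2/4)\leq2Y^{-1/3}\rho\qquad(\fd\neq\fd').
\end{gather*}
Comparing the first two moments of $\sum_\fd\mathbf 1_{A_\fd}/\nu(\fd)$ gives
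\[
(M\rho/2)^2\leq4M\rho+2M^2Y^{-1/3}\rho .
\]
Hence $\rho\leq24Y^{-1/3}$.
\end{proof}

\begin{lem}\label{lem:tight}
For every $\varepsilon>0$ there is a compact set $C\subset[G]$ such that $\int_{[G]\setminus C}|\phi|^2\leq\varepsilon$ for every such $\pi$ and every smooth unit vector $\phi\in\pi$ that is spherical outside $\Sigma$.
\end{lem}

\begin{proof}
Let $K$ be the standard maximal compact subgroup, and put $\hgt(n(x)a(y)k)=|y|$ for $k\in K$. Let $C_Y\subset[G]$ be the image of $\{\hgt\geq Y\}$. By reduction theory its complement is relatively compact, and for $Y\geq2$ two points of $\{\hgt\geq Y\}$ can be identified only by the centre and upper triangular rational matrices.

The Whittaker function of $\phi$ factors as $\mathcal W_\Sigma\prod_{\fl\notin\Sigma}\mathcal W_\fl$. Here $|\mathcal W_\fl(a(y))|^2/|y|$ is $\nu(\fl^j)$ if $y$ has valuation $j\geq0$, and is zero if $j<0$. Parseval's identity on $F\backslash\A$ therefore gives, for $Y\geq2$ and suitable Haar measures,
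\[
\int_{C_Y}|\phi|^2=\int_{K_\Sigma}\int_{F_\Sigma^*}|\mathcal W_\Sigma(a(y)k)|^2\,S(|y|/Y)\,\frac{d^*y}{|y|}\,dk .
\]
By Lemma \ref{lem:sound}, this is $\ll Y^{-1/3}\int_{C_2}|\phi|^2\leq Y^{-1/3}$.
\end{proof}

\subsection{Equidistribution on the group}
Let $e_r$ and $e^-_r$ denote right averaging over $n(\p^{-r})$ and $n^-(\p^r)$. Fix $m\geq1$, and let $K'$ be the product of $K_0(\p^m)$ and the groups $\GL_2(\OO_v)$ at the other finite places. We use the following form of Arzel\`a--Ascoli twice: a locally bounded equicontinuous sequence on $[G]/K'$ that tends to $0$ weakly tends to $0$ uniformly on compact sets.

\begin{prop}\label{prop:que}
If $c-c(\omega)\to\infty$, then $\ip{|f|^2-m_f,\Psi}\to0$ for every $\Psi\in C_c([G]/K')$.
\end{prop}

\begin{proof}
Take $r=\min\{\lfloor c/2\rfloor,c-c(\omega)\}-1$, which tends to infinity. Keep the components of $f$ away from $\p$ fixed. Evaluation at a point of $\GL_2(\A)$ is then a linear form $\ell$ on $V=V_{c,r}(\pi_\p)$. By Lemma \ref{lem:V} and Schur orthogonality, the average of $|\ell(\pi_\p(b)\varphi^0)|^2$ over either $B_+$ or $B_-$ is $\|\ell\|^2/\dim V$. The diagonal matrices in these groups fix $|f|^2$. So
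\begin{equation}\label{eq:swap}
e^-_{c-r}|f|^2=e_r|f|^2 .
\end{equation}

Let $\Psi^\circ=\Psi-\sum_\chi\ip{\Psi,\chi\circ\det}\chi\circ\det$, with $\chi$ as in the definition of $m_f$. Put
\[
f_r=R(a(\varpi^r))f,\qquad\Psi_r=R(a(\varpi^r))e_r\Psi^\circ=e_0R(a(\varpi^r))\Psi^\circ .
\]
Once $c-r\geq m$, the function $\Psi^\circ$ is fixed by $e^-_{c-r}$, and \eqref{eq:swap} gives
\begin{equation}\label{eq:pair}
\ip{|f|^2-m_f,\Psi}=\ip{|f|^2,\Psi^\circ}=\ip{|f|^2,e_r\Psi^\circ}=\ip{|f_r|^2,\Psi_r}.
\end{equation}

The projections $e_r$ decrease to the projection onto the $n(F_\p)$-fixed vectors of $L^2([G])$. By Mautner's lemma these vectors are fixed by $\mathrm{SL}_2(F_\p)$. By strong approximation they form the closed span of the $\chi\circ\det$, for all Hecke characters with $\chi^2=1$. The function $\Psi^\circ$ is orthogonal to these: by construction if $\chi$ is unramified at all finite places, and by $K'$-invariance otherwise. Hence $\|\Psi_r\|_2\to0$.

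The function $R(a(\varpi^r))\Psi^\circ$ is fixed by the lower triangular matrices in $K_0(\p^m)$. By the Iwahori factorization its $n(\OO)$-average $\Psi_r$ is $K'$-invariant. Also $\|\Psi_r\|_\infty\leq\|\Psi^\circ\|_\infty$, and
\[
\|R(g)\Psi_r-\Psi_r\|_\infty\leq\|R(g)\Psi^\circ-\Psi^\circ\|_\infty\qquad(g\in\GL_2(F_\infty)).
\]
So the $\Psi_r$ are uniformly bounded and equicontinuous, and they tend to $0$ uniformly on compact sets. By Lemma \ref{lem:tight} applied to $f_r$, the right side of \eqref{eq:pair} tends to $0$.
\end{proof}

\subsection{Restriction to the torus}

\begin{proof}[Proof of Theorem \ref{thm:global}]
It suffices to take $\varphi=\Omega$, a character of the compact group $[T]$. Indeed characters span a dense subspace, $m_f$ is uniformly bounded, and the case $\Omega=1$ bounds the total masses.

Write $E=F[\tau]$ with $\tau_{11}=0$. Since $E$ is a field, $\gamma=\tau_{21}$ is nonzero. For $j$ large and $b\in\p^j\subset F_\p$ we have
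\[
\Omega(1+b\tau)=1,\qquad1+b\tau\in n^-(b\gamma)B(\OO).
\]
Fix such a $j$ with $m=j+v(\gamma)\geq1$. The function $|f|^2$ is $B(\OO)$-invariant. Translating by $1+b\tau$ and averaging over $b$, we get
\begin{equation}\label{eq:thick}
\int_{[T]}|f|^2\,\Omega\,dt=\int_{[T]}\Phi_f\,\Omega\,dt,\qquad\Phi_f=e^-_m|f|^2 .
\end{equation}
As $K_0(\p^m)=n^-(\p^m)B(\OO)$, the function $\Phi_f$ is the average of $|f|^2$ over the fixed group $K'$.

By the Leibniz rule and Cauchy--Schwarz, each archimedean derivative of $|f|^2$ is bounded in $L^1$ along the family. The same then holds for $\Phi_f$. The space $[G]/K'$ is a finite union of quotients of $\mathrm{PGL}_2(F_\infty)$ by discrete groups, so by Sobolev's inequality the $\Phi_f$ are locally bounded and equicontinuous. The $m_f$ are too. By Proposition \ref{prop:que}, $\Phi_f-m_f$ tends to $0$ weakly, and hence uniformly on the compact image of $[T]$. With \eqref{eq:thick}, this proves the theorem.
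\end{proof}

\begin{thebibliography}{HMN}
\bibitem[AL]{AL} A. O. L. Atkin and W. Li, \emph{Twists of newforms and pseudo-eigenvalues of $W$-operators}, Invent. Math. 48 (1978).
\bibitem[BB]{BB} V. Blomer and F. Brumley, \emph{On the Ramanujan conjecture over number fields}, Ann. of Math. 174 (2011).
\bibitem[BH]{BH} C. Bushnell and G. Henniart, \emph{The local Langlands conjecture for $\GL(2)$}, Springer, 2006.
\bibitem[Ca]{Ca} W. Casselman, \emph{On some results of Atkin and Lehner}, Math. Ann. 201 (1973).
\bibitem[FMP]{FMP} D. File, K. Martin and A. Pitale, \emph{Test vectors and central $L$-values for $\GL(2)$}, Algebra Number Theory 11 (2017).
\bibitem[GP]{GP} B. Gross and D. Prasad, \emph{Test vectors for linear forms}, Math. Ann. 291 (1991).
\bibitem[GuP]{GuP} C. Guo and Y. Peng, \emph{Beyond quantum unique ergodicity: the level aspect}, arXiv:2612.33993.
\bibitem[Hu]{Hu} Y. Hu, \emph{Test vectors for Waldspurger's period integral and application to the mass equidistribution on nonsplit torus}, arXiv:1608.06106.
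\bibitem[Hu2]{Hu2} Y. Hu, \emph{Triple product formula and mass equidistribution on modular curves of level $N$}, arXiv:1409.8173.
\bibitem[HMN]{HMN} Y. Hu, P. Michel and P. Nelson, \emph{The subconvexity problem for Rankin--Selberg and triple product $L$-functions}, arXiv:2207.14449.
\bibitem[HN]{HN} Y. Hu and P. Nelson, \emph{New test vector for Waldspurger's period integral, relative trace formula, and hybrid subconvexity bounds}, arXiv:1810.11564.
\bibitem[HSY]{HSY} Y. Hu, J. Shu and H. Yin, \emph{Waldspurger's period integral for newforms}, arXiv:1907.11428.
\bibitem[Ne]{Ne} P. Nelson, \emph{Microlocal lifts and quantum unique ergodicity on $\GL_2(\mathbb Q_p)$}, arXiv:1601.02528.
\bibitem[NPS]{NPS} P. Nelson, A. Pitale and A. Saha, \emph{Bounds for Rankin--Selberg integrals and quantum unique ergodicity for powerful levels}, J. Amer. Math. Soc. 27 (2014).
\bibitem[Pr]{Pr} D. Prasad, \emph{Some applications of seesaw duality to branching laws}, Math. Ann. 304 (1996).
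\bibitem[Sa]{Sa} H. Saito, \emph{On Tunnell's formula for characters of $\GL(2)$}, Compositio Math. 85 (1993).
\bibitem[Sc]{Sc} R. Schmidt, \emph{Some remarks on local newforms for $\GL(2)$}, J. Ramanujan Math. Soc. 17 (2002).
\bibitem[So]{So} K. Soundararajan, \emph{Quantum unique ergodicity for $\mathrm{SL}_2(\mathbb Z)\backslash\mathbb H$}, Ann. of Math. 172 (2010).
\bibitem[Tu]{Tu} J. Tunnell, \emph{Local $\epsilon$-factors and characters of $\GL(2)$}, Amer. J. Math. 105 (1983).
\bibitem[Wa]{Wa} J.-L. Waldspurger, \emph{Sur les valeurs de certaines fonctions $L$ automorphes en leur centre de sym\'etrie}, Compositio Math. 54 (1985).
\bibitem[Za]{Za} A. Zaman, \emph{Escape of mass on Hilbert modular varieties}, J. Number Theory 132 (2012).
\end{thebibliography}

\end{document}
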